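\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\title{SYNCHRONIZATION THRESHOLDS OF INTERMITTENTLY VERSUS PARTIALLY DRIVEN CHAOTIC LATTICES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A chaotic drive can act on all the elements of a system at once with probability $p$ (intermittent drive), or on each element independently with that probability (partial drive). For noninteracting maps the two schemes share a synchronization threshold. We prove that interaction destroys this equivalence: the transverse Lyapunov exponents differ by an explicit amount that does not depend on the size of the network. We then go beyond linear stability. In an infinite, partially driven chain of maps $1-a|x|^z$, with local coupling in an explicit range, a positive exponent forces errors of a fixed size to recur with positive frequency near every site, for every initial state that does not synchronize in the first step. For tent maps a negative exponent gives global synchronization, so the transition of the infinite nonlinear system is located exactly. Between the two thresholds, a ring of $N$ tent maps synchronizes in a time independent of $N$ under the intermittent drive, and remains desynchronized for a time exponential in $N$ under the partial drive.
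\end{abstract}

\maketitle

A chaotic system can be made to follow a drive that acts on it strongly enough [Pecora \& Carroll, 1990; Pikovsky \textit{et al.}, 2001], and the drive need not act everywhere or at all times. Alvarez-Llamoza \& Cosenza [2009] compared a drive of strength $\epsilon$ applied to all the maps of an ensemble with probability $p$, and the same drive applied to a random fraction $p$ of them. For noninteracting maps with Lyapunov exponent $\lambda$, they found that complete synchronization is linearly stable in both cases when $\lambda+p\ln|1-\epsilon|<0$. On the basis of a simulated lattice, they suggested that the equivalence extends to networks of interacting elements.

Linear stability under random switching has since been studied for pairs and finite networks of maps [Porfiri, 2011; Golovneva \textit{et al.}, 2017]. In an extended system, however, linear theory need not locate the transition. Simulations and scaling arguments place it at the zero of the transverse exponent for continuous maps, and elsewhere for discontinuous ones [Bagnoli \textit{et al.}, 1999; Ahlers \& Pikovsky, 2002; Ginelli \textit{et al.}, 2003]. Sharp nonlinear thresholds have been proved for some finite systems of piecewise linear maps [Zhang \& Wang, 2025, and references therein]. Criteria based on the sign of an exponent are also known for branching random walks in a random environment [Comets \& Yoshida, 2011] and for population models [Bena\"{\i}m \& Schreiber, 2019; F\"oldes \& Stacy, 2026], where the field is nonnegative. A synchronization error is harder to control. It changes sign, so that contributions from different sites cancel, and a large error can be erased by the folding of the map. We know of no earlier proof that locates the synchronization transition of an infinite lattice of folding maps with a chaotic drive.

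In this paper we give such a proof for the partially driven lattice of Alvarez-Llamoza \& Cosenza [2009] with tent maps. We first show that the two drives have different linear thresholds on any network. Next we show that the intermittent drive synchronizes globally, in a time independent of the network. Our main result, Theorem~\ref{thm:main}, shows for a whole family of maps that the partial drive fails to synchronize whenever its exponent is positive. Finally, we compare the synchronization times of large rings.

We consider the driven network
\begin{equation}
x^i_{t+1}=(1-\gamma-\epsilon\xi^i_t)f(x^i_t)+\gamma\sum_j W_{ij}f(x^j_t)+\epsilon\xi^i_t f(y_t),
\qquad y_{t+1}=f(y_t),
\label{model}
\end{equation}
with $0<\epsilon<1$ and $0<\gamma\le 1-\epsilon$. The matrix $W$ is nonnegative, with zero diagonal and unit row sums. The network is either finite or the infinite chain $\mathbb Z$; for the chain and for rings, $W_{i,i\pm1}=1/2$. The switches $\xi^i_t\in\{0,1\}$ equal $1$ with probability $p\in(0,1)$, and are independent in time and independent of the initial state. For the \emph{intermittent} drive $\xi^i_t=\xi_t$ is common to all sites. For the \emph{partial} drive the $\xi^i_t$ are all independent. The drive starts from a typical point of an ergodic invariant probability measure $\mu$ of $f$, with $\lambda=\int\ln|f'|\,d\mu\in(0,\infty)$. It can be a chaotic orbit or an unstable periodic one.

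The errors $u^i_t=x^i_t-y_t$ and $v^i_t=f(x^i_t)-f(y_t)$ satisfy exactly
\begin{equation}
u_{t+1}=A_tv_t,\qquad (A_t)_{ij}=(1-\gamma-\epsilon\xi^i_t)\delta_{ij}+\gamma W_{ij}.
\label{error}
\end{equation}
The matrix $A_t$ is nonnegative and its $i$th row sums to $1-\epsilon\xi^i_t$. The linearized dynamics is $u_{t+1}=f'(y_t)A_tu_t$, with transverse exponent
\begin{equation}
\Lambda=\lambda+L,\qquad L=\lim_{n\to\infty}\frac1n\,\E\ln Z_n,\qquad Z_n=\nu_0A_0\cdots A_{n-1}\mathbf 1 .
\label{exponent}
\end{equation}
Here $\mathbf 1$ is the column of ones, and reversing the order of the factors does not change the law of $Z_n$. On a finite network $\nu_0$ is the uniform probability row vector, and $L$ is the top exponent of the matrix product [Furstenberg \& Kesten, 1960]. On the chain $\nu_0$ is the unit mass at the origin, and the limit exists because $\E\ln Z_n$ is superadditive by Jensen's inequality. As is usual for perturbations of coupled maps [Pikovsky \& Kurths, 1994], $Z_n$ is the partition function of a directed polymer: it is a sum over paths, and a path feels the switch $\xi^j_t$ only if it stays at $j$ during step $t$.

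We write $\Lambda_I$ and $\Lambda_P$ for the exponents of the intermittent and partial drives, and put
\[
\omega=\min\Big\{\frac12,\ \gamma,\ 1-\frac{\gamma\max_{ij}W_{ij}}{1-\epsilon}\Big\}.
\]
This number is positive whenever $\epsilon+\gamma<1$. It equals $\gamma$ on the chain and on rings if $\gamma\le1/2$.

\begin{theorem}\label{thm:linear}
For any local map and any network, $\Lambda_I=\lambda+p\ln(1-\epsilon)$ and
\begin{equation}
\Lambda_I+p(1-p)\ln\Big[1+\frac{\epsilon^2\omega(1-\omega)}{1-\epsilon}\Big]\ \le\ \Lambda_P\ \le\ \lambda+\ln(1-p\epsilon).
\label{gap}
\end{equation}
If $\epsilon+\gamma<1$, then $\Lambda_P$ is strictly decreasing in $p$.
\end{theorem}

\begin{proof}
The probability vector $\nu_n=\nu_0A_0\cdots A_{n-1}/Z_n$ is independent of the switches at time $n$, and
\begin{equation}
Z_{n+1}/Z_n=1-\epsilon\sum_i\nu^i_n\xi^i_n .
\label{ratio}
\end{equation}
For a common switch this gives $\Lambda_I$. For independent switches, $L$ is the limiting average of $\E\Phi(\nu_n)$, where $\Phi(\nu)=\E\ln(1-\epsilon\sum_i\nu^i\xi^i)$. Jensen's inequality gives $\Phi\le\ln(1-p\epsilon)$.

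For $n\ge1$, the vector $\nu_n$ is a convex combination of normalized rows of $A_{n-1}$, whose entries are at most $1-\omega$. The function $\Phi$ is concave and symmetric. Its minimum over such vectors is therefore attained at the extreme point $(1-\omega,\omega,0,\dots)$, where it equals
\[
p^2\ln(1-\epsilon)+p(1-p)\ln\big[(1-\epsilon+\epsilon\omega)(1-\epsilon\omega)\big].
\]
This is the lower bound in Eq.~(\ref{gap}).

For the last claim put
\[
c=1-\gamma-\epsilon,\qquad \beta=\ln[(1-\gamma)/c],
\]
so that the diagonal entries of $A_t$ are $ce^{\beta(1-\xi^i_t)}$. With $c$ and $\gamma$ fixed, the path expansion shows that $\ln Z_n$ is convex in $\beta$, and it equals $n\ln(1-\epsilon)$ at $\beta=0$. Raise $p$ to $p'$ by turning on each idle switch with probability $(p'-p)/(1-p)$. Since $Z_n$ is affine in each switch, averaging it over these extra choices replaces $\beta$ by some $\beta'\in(0,\beta)$. Jensen's inequality and convexity then give
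$L(p')-\ln(1-\epsilon)\le(\beta'/\beta)\,[L(p)-\ln(1-\epsilon)]$,
and the bracket is positive by Eq.~(\ref{gap}).
\end{proof}

Suppose that $\epsilon+\gamma<1$ and $\lambda<|\ln(1-\epsilon)|$. Then the two exponents change sign at thresholds $p_I$ and $p_P$ that satisfy
\begin{equation}
p_I=\frac{\lambda}{|\ln(1-\epsilon)|}\ <\ p_P\ \le\ \frac{1-e^{-\lambda}}{\epsilon}.
\label{thresholds}
\end{equation}
Thus the equivalence found at $\gamma=0$ is lost for every positive coupling. For the values $\epsilon=0.8$, $\gamma=0.2$, $p=0.5$ simulated by Alvarez-Llamoza \& Cosenza [2009], Eq.~(\ref{gap}) gives $0.10<\Lambda_P-\Lambda_I<0.30$ for any map and any ring size. The gap is related to the increase of Lyapunov exponents under weak coupling [Daido, 1984], and other comparisons of partition functions by concavity appear in [Junk, 2020].

We now turn to the nonlinear dynamics, for which we take
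\begin{equation}
f(x)=1-a|x|^z,\qquad x\in[-1,1],\quad 0<a\le2,\quad z>0 .
\label{map}
\end{equation}
This family contains the tent maps ($z=1$), the logistic maps ($z=2$) and, after a linear change of variable, bounded singular maps $b+|x|^z$ with $0<z<1$. We put $\ell(y)=1+\big|\ln|y|\big|$ and assume $\int\ell^2\,d\mu<\infty$. For $x,y\in[-1,1]$, the quotient $(|x|^z-|y|^z)/(|x|-|y|)$ lies between $z$ and $|y|^{z-1}$. Hence there is a constant $C_0$ such that
\begin{equation}
e^{-C_0\ell(y)}d_y(u)\le|f(y+u)-f(y)|\le e^{C_0\ell(y)}d_y(u),\qquad d_y(u)=\min\{|u|,|u+2y|\}.
\label{fold}
\end{equation}
The second zero of $d_y$, at $u=-2y$, is the fold.

Let $\Gamma(y,s)$ be the supremum of $|f(x)-f(y)|/|x-y|$ over $x\in[-1,1]$ with $0<|x-y|\le s$, and let $\lambda(s)=\int\ln\Gamma(y,s)\,d\mu$. By Eq.~(\ref{fold}) and dominated convergence, $\lambda(s)\to\lambda$ as $s\to0$.

\begin{theorem}\label{thm:int}
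Let the drive be intermittent, with $\Lambda_I<0$ and $\lambda(2)<|\ln(1-\epsilon)|$. Then almost surely $\sup_i|u^i_t|$ is bounded by a sequence that tends to zero exponentially and depends neither on the network nor on $x_0$.
\end{theorem}

For tent maps $\lambda(2)=\lambda$, so the second hypothesis follows from the first. For $z\ge1$ it holds whenever $(1-\epsilon)az<1$.

\begin{proof}
By Eq.~(\ref{error}), $U_t=\sup_i|u^i_t|\le2$ obeys $U_{t+1}\le(1-\epsilon\xi_t)\Gamma(y_t,U_t)U_t$. Fix $s>0$ with $\lambda(s)+p\ln(1-\epsilon)<0$, and put
\[
S_t=\sum_{k<t}\ln[(1-\epsilon\xi_k)\Gamma(y_k,s)],\qquad R_t=\sup_{n\ge t}(S_n-S_t).
\]
The process $(y_t,\xi_t)$ is ergodic. Hence $S_t/t$ has a negative limit, and $R_t$ is finite and stationary. If $U_te^{R_t}\le s$, induction gives $U_n\le U_te^{S_n-S_t}$ for all $n\ge t$.

The inequality $2(1-\epsilon)^ke^{R_k}\prod_{j<k}\Gamma(y_j,2)\le s$ has positive probability for large $k$, and it does not involve $\xi_0,\dots,\xi_{k-1}$. With positive probability it therefore holds together with $\xi_0=\dots=\xi_{k-1}=1$, and then $U_ke^{R_k}\le s$. By ergodicity some time shift of this event occurs almost surely. The event refers only to $y_0$ and the switches.
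\end{proof}

For the partial drive we work on the chain. Let $r(y)$ be the number of integers $k\ge0$ with $2^k|y|\le\gamma$, so that $r\le2\ell$. We assume
\begin{equation}
\epsilon+3\gamma\le1,\qquad \int r\,d\mu=\sum_{k\ge0}\mu\{|y|\le2^{-k}\gamma\}<1 .
\label{weak}
\end{equation}
Both conditions hold for all small $\gamma$. For $f=1-2|x|$ and $f=1-2x^2$ with their absolutely continuous invariant measures, $\mu\{|y|\le s\}\le s$, and the second condition follows from the first.

\begin{theorem}\label{thm:main}
Consider the partially driven chain under conditions (\ref{weak}). The following statements hold for $\mu$-almost every $y_0$.

(a) If $\Lambda_P>0$, there are constants $R$ and $\delta>0$, independent of $y_0$ and $x_0$, such that for every initial state with $v_0\not\equiv0$, almost surely and for every site $i$,
\begin{equation}
\liminf_{n\to\infty}\frac1n\,\#\Big\{t<n:\ \max_{|j-i|\le R}|x^j_t-y_t|\ge\delta\Big\}\ \ge\ \delta .
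\label{persist}
\end{equation}

(b) If $\Lambda_P<0$, the probability that $\sum_i|u^i_t|\to0$ tends to one as a perturbation $u_0$ supported on a fixed finite set tends to zero.

(c) If $\Lambda_P<0$ and $z=1$, then almost surely $\limsup_t t^{-1}\ln|x^i_t-y_t|\le\Lambda_P$ for every site and every initial state.
\end{theorem}

The states excluded in (a) are those that synchronize in one step. For tent maps, (a) and (c) show that $p_P$ is the exact threshold of global synchronization. For example, take $f=1-2|x|$ with the uniform measure, $\epsilon=0.7$ and $\gamma=0.1$. Then $p_I\approx0.576$, while Eq.~(\ref{gap}) gives $0.6<p_P\le5/7$. At $p=0.6$ the intermittent drive synchronizes the chain from every initial state, and the partial drive does so only from those with $v_0\equiv0$.

From here on we put $\kappa=\gamma/2$ and $q=\min\{p,1-p\}$. The first condition in (\ref{weak}) reads $c\ge4\kappa$. We begin with a standard property of directed polymers (see [Comets \textit{et al.}, 2003]), with a proof for the present weights. Let $Z_n(j)=(A_0\cdots A_{n-1})_{0j}$ for $|j|\le n$.

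\begin{lemma}\label{lem:polymer}
If $X$ is $\ln Z_n$ or $\ln Z_n(j)$, each of the events $X-\E X\ge s$ and $X-\E X\le-s$ has probability at most $\exp[-2s^2/(n\beta^2)]$. Moreover $\E\ln Z_n\le Ln$ and $n^{-1}\E\ln Z_n(0)\to L$.
\end{lemma}

\begin{proof}
Changing all the switches at one time changes $X$ by at most $\beta$. The tail bound is then the bounded differences inequality [McDiarmid, 1989], applied to the $n$ independent time slices. Superadditivity gives $\E\ln Z_n\le Ln$.

Put $e_n(j)=\E\ln Z_n(j)$. Concatenating paths and using reflection symmetry shows that $e_n(0)$ is superadditive and that $e_{2n}(0)\ge2\max_je_n(j)$. Since $Z_n\le(2n+1)\max_jZ_n(j)$, the tail bound gives
\[
e_n(0)\le\E\ln Z_n\le\max_je_n(j)+O(\sqrt{n\ln n})\le\tfrac12e_{2n}(0)+O(\sqrt{n\ln n}). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
By Lemma~\ref{lem:polymer} and the Borel--Cantelli lemma, $t^{-1}\ln Z_t\to L$ almost surely, from any starting site and for either order of the factors. For $z=1$ we have $|v^i_t|\le a|u^i_t|$, so that $|u^i_t|\le2a^t(A_{t-1}\cdots A_0\mathbf 1)^i$. This proves (c).

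For (b), choose $s>0$ with $\lambda(s)+L<0$. The matrices $A_t$ are symmetric. As long as the errors before time $t$ do not exceed $s$,
\[
\sum_i|u^i_t|\le\prod_{k<t}\Gamma(y_k,s)\,\sum_j|u^j_0|\,(A_0\cdots A_{t-1}\mathbf 1)^j .
\]
The right side tends to zero almost surely. Its supremum over $t$ is thus finite, and is below $s$ with probability tending to one as $u_0\to0$. In that case the bound holds for all $t$.
\end{proof}

To prove (a) we follow the quantity
\begin{equation}
V_t=\sup_i\big(\ln|v^i_t|-K|i|\big)\le\ln2,
\label{potential}
\end{equation}
with a large constant $K$. The supremum is attained if $v_t\not\equiv0$. When it is attained away from the origin, the error has a steep front there, which advances toward the origin and raises $V_t$. When it is attained near the origin and is very negative, the dynamics there is linear and $V_t$ grows at the rate $\Lambda_P$. Averaging a logarithmic norm in this way is the usual scheme of stochastic persistence [Bena\"{\i}m \& Schreiber, 2019]. The next three lemmas supply the control of folds and cancellations that the scheme needs here.

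In Lemmas~\ref{lem:front} and \ref{lem:survive}, $v$ is a fixed sequence with $|v^j|\le2$ for all $j$, $y\neq0$ is fixed, and $u=A_tv$.

\begin{lemma}[motion of a front]\label{lem:front}
Suppose that $v^i\ne0$ and $|v^{i-1}|,|v^{i-2}|\le\frac\kappa8|v^i|$. Then, whatever the switches, there is a site $j$ with $i-1\le j\le i-1+r(y)$ and $d_y(u^j)\ge\frac\kappa8|v^i|$. The mirror statement also holds.
\end{lemma}

\begin{proof}
We have $|u^{i-1}-\kappa v^i|\le\frac\kappa8|v^i|$. Either $j=i-1$ works, or $|u^{i-1}+2y|<\frac\kappa8|v^i|$. In the second case
\begin{equation}
2|y|\le\tfrac54\kappa|v^i| .
\label{blocked}
\end{equation}
Let $j\ge i$ be the first site with $|v^{j+1}|\le2|v^j|$; it exists because $v$ is bounded. Then $|v^{j-1}|\le\frac12|v^j|$ and $|v^j|\ge2^{j-i}|v^i|$. Therefore
\[
|u^j|\ge\big(c-\tfrac52\kappa\big)|v^j|\ge\tfrac32\kappa|v^i|,
\]
and Eq.~(\ref{blocked}) gives $d_y(u^j)\ge\frac\kappa4|v^i|$. It also gives $2^{j-i}|y|\le\frac58\kappa|v^j|\le\gamma$, so that $j-i\le r(y)-1$.
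\end{proof}

\begin{lemma}[survival of an error]\label{lem:survive}
Let $v^i\ne0$ and $\alpha=\min\{\epsilon/12,\kappa/8\}$. There are a random integer $G\ge0$, with $\Prob(G\ge k)\le(1-q)^k$, and a random site $j$ such that
\[
|j-i|\le6G+1+r(y),\qquad d_y(u^j)\ge\alpha(\kappa/8)^{3G}|v^i| .
\]
\end{lemma}

\begin{proof}
The value $u^j$ depends only on the switch $\xi^j_t$, and its two possible values differ by $\epsilon v^j$. Call a site $j$ with $v^j\neq0$ \emph{open} if at least one of them satisfies $d_y(u^j)\ge\alpha|v^j|$, and \emph{closed} otherwise.

At a closed site one of the two values is within $\alpha|v^j|$ of $0$, and the other is within $\alpha|v^j|$ of $-2y$. Hence $\frac56\epsilon|v^j|<2|y|<\frac76\epsilon|v^j|$, and the values of $|v|$ at any two closed sites have ratio less than $7/5$. The value near $0$ also gives
\[
\max\{|v^{j-1}|,|v^{j+1}|\}\ge\frac{c-\alpha}{2\kappa}|v^j|>\frac75|v^j| .
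\]
So every closed site has an open neighbor at which $|v|$ is larger.

Put $i_0=i$. For as long as possible, choose $i_{k+1}\in\{i_k+1,i_k+2\}$ with $|v^{i_{k+1}}|>\frac\kappa8|v^{i_k}|$. For each $i_{3k}$ that exists, choose an open site $j_k$ within distance one of it, with $|v^{j_k}|\ge|v^{i_{3k}}|$. These sites are distinct and do not depend on the switches. The events $d_y(u^{j_k})\ge\alpha|v^{j_k}|$ are thus independent, each of probability at least $q$.

Let $G$ be the first $k$ for which this event occurs or $i_{3k}$ does not exist. In the first case take $j=j_G$. In the second case the sequence ends at an index less than $3G$, and the mirror form of Lemma~\ref{lem:front} applies at its last site.
\end{proof}

The next lemma says that cancellations do not reduce the linear growth rate. It uses the Kolmogorov--Rogozin inequality [Rogozin, 1961]: if $Q(X;s)=\sup_x\Prob(x\le X\le x+s)$ and $X_1,\dots,X_m$ are independent, then
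\begin{equation}
Q\Big(\sum_kX_k;s\Big)\le C\Big[\sum_k\big(1-Q(X_k;s)\big)\Big]^{-1/2}
\label{rogozin}
\end{equation}
with an absolute constant $C$.

\begin{lemma}[growth of signed perturbations]\label{lem:growth}
For every $\eta>0$,
\[
\Prob\big(|(A_{n-1}\cdots A_0w)^0|<e^{(L-\eta)n}\big)\to0\qquad(n\to\infty),
\]
uniformly over all real sequences $w$ with $|w^i|\ge1$ for some $|i|\le1$.
\end{lemma}

\begin{proof}
Fix $m$, and put $\theta=\kappa^m/2$ and $w_s=A_{s-1}\cdots A_0w$. We mark $m$ space-time points $(s,j)$, depending only on $w$, at which $|w_s^j|\ge\theta^m$ for all values of the switches.

Start from $i_1=i$. For as long as possible, choose $i_{k+1}\in(i_k,i_k+2m]$ with $|w^{i_{k+1}}|\ge\theta|w^{i_k}|$. If this yields $m$ sites, mark the points $(0,i_k)$, $1\le k\le m$. Otherwise it stops at a site $e$, and we mark the points $(s,e+s)$, $0\le s<m$. The value $w_s^{e+s}$ is $\kappa^sw^e$ plus a combination of the $w^j$ with $e<j\le e+2s$, whose coefficients are nonnegative and sum to at most one. Hence $|w_s^{e+s}|\ge(\kappa^s-\theta)|w^e|\ge\theta^m$.

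In both cases no path can stay at two marked points. In the second case this is because a path that stays at one of them falls behind the ray $(s,e+s)$ and cannot catch up. Conditionally on all other switches, $w^0_n$ is therefore an affine function of the $m$ marked ones. The coefficient of the switch at $(s,j)$ is
\[
-\epsilon\,w^j_s\,(A_{n-1}\cdots A_{s+1})_{0j}.
\]
Marked points have $s<m$ and $|j|\le2m^2$, and every step of a path has weight at least $\kappa$. With $n'=2m^2+m$, all the coefficients thus have modulus at least
\[
b=\epsilon\,\theta^m\kappa^{n'}(A_{n-1}\cdots A_{n'})_{00},
\]
which does not involve the marked switches. By Eq.~(\ref{rogozin}) with $s=b/2$, we get $\Prob(|w_n^0|\le b/4)\le C/\sqrt{qm}$. By Lemma~\ref{lem:polymer}, $\Prob(b/4<e^{(L-\eta)n})\to0$. Neither bound depends on $w$, and $m$ is arbitrary.
\end{proof}

We now apply these lemmas to $V_t$. Write $\Lambda=\Lambda_P>0$. Let $\mathcal F_t$ be generated by $x_0$, $y_0$ and the switches before time $t$, so that the whole drive orbit is known at time $0$. Define
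\[
h(y)=K[1-r(y)]+\ln(\kappa/8)-C_0\ell(y).
\]
By (\ref{weak}) we can fix $K\ge\ln(8/\kappa)$ so large that $\int h\,d\mu\ge\Lambda$.

If the supremum in Eq.~(\ref{potential}) is attained at some $|i|\ge2$, the two neighbors of $i$ on the side of the origin have $|v_t|\le e^{-K}|v^i_t|$. Lemma~\ref{lem:front} and Eq.~(\ref{fold}) then give
\begin{equation}
V_{t+1}-V_t\ge h(y_{t+1}).
\label{advance}
\end{equation}
Wherever the supremum is attained, Lemma~\ref{lem:survive} applied there and Eq.~(\ref{fold}) give
\begin{equation}
-C'[G_t+\ell(y_{t+1})]\le V_{t+1}-V_t\le K+C_0\ell(y_{t+1}),
\label{step}
\end{equation}
where $C'$ is a constant and $\Prob(G_t\ge k\,|\,\mathcal F_t)\le(1-q)^k$. In particular $V_t$ stays finite almost surely, and for some constant $C_1$
\begin{equation}
\E\big[(V_{t+1}-V_t)^2\,\big|\,\mathcal F_t\big]\le C_1\ell(y_{t+1})^2 .
\label{moment}
\end{equation}

\begin{lemma}[escape from synchrony]\label{lem:block}
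For every $\eta>0$ there are constants $T$, $M$ and a set $B$ with $\mu(B)\le\eta$ such that, if $y_t\notin B$ and $V_t<-M$, then
$\Prob(V_{t+T}-V_t<\Lambda T/2\,|\,\mathcal F_t)\le\eta$.
\end{lemma}

\begin{proof}
Take $t=0$. By Lemma~\ref{lem:growth} there is $n_1$ such that, for $n\ge n_1$ and all admissible $w$, the bound $|(A_{n-1}\cdots A_0w)^0|\ge e^{(L-\Lambda/10)n}$ fails with probability at most $\eta/2$. By the ergodic theorem we can choose $T\ge\max\{4n_1,4/\Lambda\}$ such that, for $y_0$ outside a set of measure $\eta/2$ and all $0\le s\le T$,
\begin{equation}
\sum_{k=1}^sh(y_k)\ge\Lambda s-\frac{\Lambda T}{10},\qquad
\sum_{k=s+1}^T\ln|f'(y_k)|\ge\lambda(T-s)-\frac{\Lambda T}{10},\qquad
\sqrt{C_1}\sum_{k=T-n_1+1}^T\ell(y_k)\le\frac{\eta\Lambda T}{20}.
\label{typical}
\end{equation}
Let $\tau$ be the first time $s\le T$ at which the supremum defining $V_s$ is attained at some $|i|\le1$, with $\tau=T$ if there is none. By Eq.~(\ref{advance}),
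\begin{equation}
V_\tau-V_0\ge\Lambda\tau-\Lambda T/10 .
\label{phase1}
\end{equation}

By Eqs.~(\ref{moment}), (\ref{typical}) and Markov's inequality, the last $n_1$ increments of $V$ before time $T$ have total modulus at most $\Lambda T/10$, except with probability $\eta/2$. If this holds and $\tau>T-n_1$, then $V_T-V_0\ge\Lambda(T-n_1)-\Lambda T/5\ge\Lambda T/2$.

Suppose instead that $\tau\le T-n_1$. The sequence $w=e^{-V_\tau}v_\tau$ is admissible in Lemma~\ref{lem:growth}, and $|w^j|\le e^{K|j|}$. By Eq.~(\ref{step}), $V_\tau\le-M+\sum_{k=1}^T[K+C_0\ell(y_k)]$. The value $v^0_T$ depends only on the $v^j_\tau$ with $|j|\le T$, and $f$ is differentiable at $y_1,\dots,y_T$. Hence, for fixed $y_0$ and $T$,
\[
e^{-V_\tau}v^0_T=\prod_{k=\tau+1}^Tf'(y_k)\,(A_{T-1}\cdots A_\tau w)^0+o(1)\qquad(M\to\infty),
\]
uniformly in $\tau$, $w$ and the switches. Choose $M$ so large that, for $y_0$ outside a further set of measure $\eta/2$, the remainder is smaller in modulus than
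\[
\tfrac12\min_{0\le s\le T}\ e^{(L-\Lambda/10)(T-s)}\prod_{k=s+1}^T|f'(y_k)| .
\]
The switches from the stopping time $\tau$ on are independent of $\mathcal F_\tau$. Except with probability $\eta/2$, we therefore have
\[
V_T-V_\tau\ge\ln|v^0_T|-V_\tau\ge\Lambda(T-\tau)-\Lambda T/5-\ln2 .
\]
Adding Eq.~(\ref{phase1}) gives $V_T-V_0\ge\frac7{10}\Lambda T-\ln2\ge\Lambda T/2$. We let $B$ be the union of the two exceptional sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
It suffices to treat $i=0$. Put
\[
C_2=C_1\int\ell^2\,d\mu,\qquad \pi_*=\min\Big\{\frac12,\frac{\Lambda^2}{16C_2}\Big\},
\]
and apply Lemma~\ref{lem:block} with $\eta=\pi_*/4$. Note that $C_2$ and $\pi_*$ do not depend on $T$ or $M$. Let $D_t=V_{t+T}-V_t$ and $\pi_t=\Prob(D_t<\Lambda T/2\,|\,\mathcal F_t)$. By Eq.~(\ref{moment}), $\E[D_t^2\,|\,\mathcal F_t]\le T^2H_t$, where $H_t=(C_1/T)\sum_{k=1}^T\ell(y_{t+k})^2$ has time average $C_2$. The Cauchy--Schwarz inequality gives
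\begin{equation}
\frac1T\,\E[D_t\,|\,\mathcal F_t]\ge\frac\Lambda2(1-\pi_t)-\sqrt{H_t\pi_t}.
\label{drift}
\end{equation}

The sum $\sum_{t<n}D_t$ telescopes and is at most $T\ln2-\sum_{t<T}V_t$. Also $\sum_{t\ge1}H_t/t^2<\infty$ for $\mu$-almost every $y_0$. The strong law for martingale differences, applied to each residue class of $t$ modulo $T$, then shows that the time average of the left side of Eq.~(\ref{drift}) has nonpositive upper limit. By the Cauchy--Schwarz inequality again, $\bar\pi=\liminf_n n^{-1}\sum_{t<n}\pi_t$ satisfies
\[
\frac\Lambda2(1-\bar\pi)\le\sqrt{C_2\bar\pi},
\]
and so $\bar\pi\ge\pi_*$.

By Lemma~\ref{lem:block}, $\pi_t\le\eta+1_{\{y_t\in B\}}+1_{\{V_t\ge-M\}}$. The times at which $V_t\ge-M$ therefore have lower density at least $\pi_*-2\eta=\pi_*/2$. At each of them, some site with $|j|\le R=(M+\ln2)/K$ has $|v^j_t|\ge e^{-M}$. Since $f$ is uniformly continuous, $|u^j_t|$ is then bounded below by a positive constant.
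\end{proof}

Some restriction on the coupling is needed for (a) to hold for every initial state. If $\epsilon+\gamma=1$, an error confined to one site $i$, with $\kappa v^i_0=-2y_1$, gives $v_1\equiv0$ whenever $\xi^i_0=1$.

The two drives also differ in the time they need to synchronize a large ring of $N$ maps. As in [Alvarez-Llamoza \& Cosenza, 2009], let $\sigma_t$ be the standard deviation of $x^1_t,\dots,x^N_t$. Below, $\Lambda_P$ is the exponent of the infinite chain.

\begin{theorem}\label{thm:ring}
Consider partially driven rings under conditions (\ref{weak}).

(a) Let $\Lambda_P>0$, let $y_0$ have law $\mu$, and let the $x^i_0$ be independent of it and of each other, uniform on $[-1,1]$. There are $\delta>0$ and $n_0$ such that, for all large $N$,
\[
\frac1n\sum_{t=1}^n\E\sigma_t\ge\delta\qquad\text{whenever } n_0\le n\le e^{\delta N}.
\]

(b) Let $\Lambda_P<0$ and $z=1$. For every initial state and $2t+1\le N$,
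\[
\Prob\Big(\max_i|u^i_t|>2e^{\Lambda_Pt/2}\Big)\le N\exp\big[-\Lambda_P^2t/(2\beta^2)\big].
\]
Thus any fixed tolerance is reached in $O(\ln N)$ steps, with probability tending to one.
\end{theorem}

\begin{proof}
For $2t+1\le N$, each row sum of $A_{t-1}\cdots A_0$ has the law of $Z_t$ on the chain. Part (b) follows from $|u^i_t|\le2a^t(A_{t-1}\cdots A_0\mathbf 1)^i$, Lemma~\ref{lem:polymer} and a union bound.

For (a), extend the errors and the switches periodically to $\mathbb Z$. Lemma~\ref{lem:front} is deterministic and still holds. Lemma~\ref{lem:growth} holds for $n\le T$ once $N>2T$, since it then involves only distinct switches. In Lemma~\ref{lem:survive}, the first $k_N=\lfloor N/6\rfloor$ sites $j_k$ are distinct modulo $N$, so the tail bound on $G$ holds for $k\le k_N$.

Let $\zeta$ be the first $t$ with $G_t\ge k_N$, so that $\Prob(\zeta<n)\le n(1-q)^{k_N}$, and put $\tilde V_t=V_{\min(t,\zeta)}$. Then $\tilde V$ satisfies Eq.~(\ref{moment}). It also satisfies Lemma~\ref{lem:block}, apart from the event $\zeta<t+T$. Moreover $\E V_0\ge\E\ln|v_0^0|>-\infty$ uniformly in $N$, by Eq.~(\ref{fold}).

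Now let $\bar\pi=n^{-1}\sum_{t<n}\Prob(\tilde V_{t+T}-\tilde V_t<\Lambda T/2)$. Taking expectations in Eq.~(\ref{drift}) for $\tilde V$ and summing gives
\[
\frac\Lambda2(1-\bar\pi)-\sqrt{C_2\bar\pi}\le O(1/n)
\]
uniformly in $N$. Hence $\bar\pi\ge\frac78\pi_*$ for $n\ge n_0$. On the other hand,
\[
\bar\pi\le2\eta+\Prob(\zeta<n+T)+\frac1n\sum_{t<n}\Prob(V_t\ge-M).
\]
The last term is therefore at least $\pi_*/4$ as long as $(n+T)(1-q)^{k_N}\le\pi_*/8$.

By translation invariance, $\E(v^0_t)^2\ge e^{-2M}\Prob(V_t\ge-M)/(2R+1)$. Given $\mathcal F_t$, the variables $x^i_{t+1}$ are independent, with variances $\epsilon^2p(1-p)(v^i_t)^2$. Since $\sigma_{t+1}\le1$, we conclude that
\[
\E\sigma_{t+1}\ge\E\sigma_{t+1}^2\ge\epsilon^2p(1-p)(1-1/N)\,\E(v^0_t)^2 . \qedhere
\]
\end{proof}

In summary, intermittent and partial drives are equivalent only in the absence of interaction. Once the maps are coupled, an error can move toward the sites that the partial drive has missed, and this raises the transverse exponent by an amount that does not vanish for large networks. On the chain the difference persists in the full nonlinear dynamics, where neither cancellations nor folds can suppress an error whose exponent is positive. For tent maps under conditions (\ref{weak}), the infinite chain synchronizes globally for $p>p_P$ and sustains errors near every site for $p<p_P$. In the nonempty window $p_I<p<p_P$, the same average amount of driving synchronizes a ring in a time independent of $N$ if it is applied simultaneously, and fails for a time exponential in $N$ if it is applied independently.

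Several questions remain open. We have not treated the critical point $p=p_P$, couplings outside (\ref{weak}), or the nonlinear dynamics in higher dimensions. For $z\ne1$ we prove only stability against small localized perturbations above $p_P$, and not global attraction. The unbounded maps with $z<0$ simulated by Alvarez-Llamoza \& Cosenza [2009] are covered by Theorem~\ref{thm:linear} alone, because Lemma~\ref{lem:front} uses the boundedness of the errors.

\bigskip
\noindent{\bf References}\smallskip

\noindent Ahlers, V. \& Pikovsky, A. [2002] ``Critical properties of the synchronization transition in space-time chaos'', \textit{Phys. Rev. Lett.} \textbf{88}, 254101.

\noindent Alvarez-Llamoza, O. \& Cosenza, M. G. [2009] ``Synchronization induced by intermittent versus partial drives in chaotic systems'', arXiv:0904.1050.

\noindent Bagnoli, F., Baroni, L. \& Palmerini, P. [1999] ``Synchronization and directed percolation in coupled map lattices'', \textit{Phys. Rev. E} \textbf{59}, 409-416.

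\noindent Bena\"{\i}m, M. \& Schreiber, S. J. [2019] ``Persistence and extinction for stochastic ecological models with internal and external variables'', \textit{J. Math. Biol.} \textbf{79}, 393-431.

\noindent Comets, F., Shiga, T. \& Yoshida, N. [2003] ``Directed polymers in a random environment: path localization and strong disorder'', \textit{Bernoulli} \textbf{9}, 705-723.

\noindent Comets, F. \& Yoshida, N. [2011] ``Branching random walks in space-time random environment: survival probability, global and local growth rates'', \textit{J. Theor. Probab.} \textbf{24}, 657-687.

\noindent Daido, H. [1984] ``Coupling sensitivity of chaos'', \textit{Prog. Theor. Phys.} \textbf{72}, 853-856.

\noindent F\"oldes, J. \& Stacy, D. [2026] ``Stochastic persistence in infinite dimensions'', arXiv:2601.19145.

\noindent Furstenberg, H. \& Kesten, H. [1960] ``Products of random matrices'', \textit{Ann. Math. Statist.} \textbf{31}, 457-469.

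\noindent Ginelli, F., Livi, R., Politi, A. \& Torcini, A. [2003] ``Relationship between directed percolation and the synchronization transition in spatially extended systems'', \textit{Phys. Rev. E} \textbf{67}, 046217.

\noindent Golovneva, O., Jeter, R., Belykh, I. \& Porfiri, M. [2017] ``Windows of opportunity for synchronization in stochastically coupled maps'', \textit{Physica D} \textbf{340}, 1-13.

\noindent Junk, S. [2020] ``Comparison of partition functions in a space-time random environment'', \textit{J. Stat. Phys.} \textbf{181}, 95-115.

\noindent McDiarmid, C. [1989] ``On the method of bounded differences'', in \textit{Surveys in Combinatorics}, Cambridge University Press, Cambridge, 148-188.

\noindent Pecora, L. M. \& Carroll, T. L. [1990] ``Synchronization in chaotic systems'', \textit{Phys. Rev. Lett.} \textbf{64}, 821-824.

\noindent Pikovsky, A. \& Kurths, J. [1994] ``Roughening interfaces in the dynamics of perturbations of spatiotemporal chaos'', \textit{Phys. Rev. E} \textbf{49}, 898-901.

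\noindent Pikovsky, A., Rosenblum, M. \& Kurths, J. [2001] \textit{Synchronization: A Universal Concept in Nonlinear Sciences}, Cambridge University Press, Cambridge.

\noindent Porfiri, M. [2011] ``A master stability function for stochastically coupled chaotic maps'', \textit{EPL} \textbf{96}, 40014.

\noindent Rogozin, B. A. [1961] ``An estimate for concentration functions'', \textit{Theory Probab. Appl.} \textbf{6}, 94-97.

\noindent Zhang, J. \& Wang, Y. [2025] ``Intermittent-synchronization in non-weakly coupled piecewise linear expanding map lattice: a geometric-combinatorics method'', arXiv:2507.14646.

\end{document}
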